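# Integrability of Killing magnetic flows characterizes symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of a charged particle on a homogeneous space when the vector potential of the magnetic field is a Killing vector field. For a simply connected normal homogeneous space of a compact semisimple group we prove a dichotomy. If the space is symmetric, all these flows are Liouville integrable by integrals polynomial in momenta. If it is not, almost none of them has a complete set of polynomial integrals of any degree, even in the noncommutative sense.

*MSC:* 37J35, 37J30, 53C35, 53D25. *Keywords:* magnetic geodesic flows; symmetric spaces; non-integrability; nilpotent orbits.

## 1. Introduction

Let $\xi$ be a Killing vector field on a Riemannian manifold $M$. We consider a material point of unit mass moving on $M$ in the exact magnetic field
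$$\mathbf F=d\xi^\flat ,$$
and call this system a *Killing magnetic flow*. On the round sphere $S^{n-1}\subset\mathbb R^n$, such fields are exactly the restrictions of constant two-forms. Dragović, Gajić and Jovanović [DGJ1] proved that these flows are integrable for $n\le 6$ and conjectured integrability for all $n$. The conjecture was proved in [BKM] and [DGJ2], using the relation with the Neumann system.

It is natural to ask which property of the sphere is responsible. The geodesic flow of every normal homogeneous space is integrable in the noncommutative sense [BJ1], and this persists for a class of invariant magnetic fields [BJ2]. One might therefore expect homogeneity to suffice.

The main result of this paper (Theorem 2) is that it does not. Among simply connected normal homogeneous spaces of compact semisimple groups, *the Killing magnetic flows are all integrable if and only if the space is symmetric*. On every other such space, almost every Killing field gives a flow with no complete set of polynomial integrals. No assumption is made on the degree of the integrals, their commutativity, or the existence of a Lax pair.

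The positive direction (Theorem 1) builds on known constructions. As observed for spheres in [BKM], the magnetic Hamiltonian differs by a Noether integral from a natural one. On a symmetric space the latter is essentially Saksida's generalized Neumann system [Sa], with a Lax pair of the kind studied in [RS]. We include a proof of completeness that covers every Killing field, however singular. It adapts Ginzburg's argument for the global nilpotent cone [Gi].

The negative direction occupies Sections 4–6. It uses an obstruction in the tradition of Ziglin [Zi], Morales–Ramis–Simó [MRS], Ayoul–Zung [AZ] and Casale [Ca], which we prove in the form needed. We apply it to complex *nilpotent* Killing fields, where it yields algebraic identities that reconstruct the geodesic symmetry.

## 2. Killing magnetic flows

### 2.1. Hamiltonian description

Let $G$ be a connected semisimple Lie group with a nondegenerate invariant scalar product $\langle\cdot,\cdot\rangle$ on $\mathfrak g$. Let $K$ be a closed subgroup such that $\mathfrak g=\mathfrak k\oplus\mathfrak m$, where $\mathfrak m=\mathfrak k^\perp$. The scalar product defines an invariant metric on $M=G/K$. The space is *normal homogeneous* if $G$ is compact and the scalar product is positive definite. Put
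$$A=\operatorname{pr}_{\mathfrak m},\qquad Q(x,y)=\langle Ax,y\rangle,\qquad Q(x)=Q(x,x).$$

We use redundant variables $(g,P)$ on $T^*M=(G\times\mathfrak m)/K$. The symplectic form is $\omega=d\langle P,g^{-1}dg\rangle$, and the momentum map is $\Phi=\operatorname{Ad}_gP$. The Killing field of $a\in\mathfrak g$ is represented by $Ax$, where $x=\operatorname{Ad}_g^{-1}a$. After the usual shift of momenta, the magnetic flow has the Hamiltonian
$$H_a=\tfrac12\langle P-Ax,P-Ax\rangle=H_a^0-\langle\Phi,a\rangle,\qquad H^0_a=\tfrac12\langle P,P\rangle+\tfrac12Q(x).$$
The equations of the natural system $H_a^0$ are
$$\dot g=gP,\qquad \dot x=[x,P],\qquad \dot P=[x,Ax].\tag{2.1}$$
The magnetic trajectories are $(e^{-ta}g(t),P(t))$. From (2.1) we get
$$\dot\Phi=[a,Y],\qquad Y=\operatorname{Ad}_gAx.\tag{2.2}$$
In particular, the projection $\Phi_a$ of $\Phi$ to the centralizer $\mathfrak g_a$ of a semisimple element $a$ is a Noether integral.

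### 2.2. Integrability

We call a flow *polynomially integrable* if it has finitely many first integrals, polynomial in momenta with smooth coefficients, whose generic common level sets are isotropic. This includes both Liouville and noncommutative integrability by polynomial integrals.

We need a version of Ziglin's lemma [Zi]. The *initial term* of a nonzero Laurent series $c\tau^k+O(\tau^{k+1})$, $c\ne0$, is $c\tau^k$.

**Lemma 1.** *Let $E$ be a field of Laurent series in $\tau$, of finite transcendence degree $d$ over $\mathbb R$ or $\mathbb C$, whose initial terms also have transcendence degree $d$. Then every subalgebra $\mathcal F\subset E$ has at least $\operatorname{trdeg}\mathcal F$ algebraically independent initial terms.*

*Proof.* Choose $F_1,\dots,F_r\in E$ whose initial terms form a transcendence basis over the initial terms of $\mathcal F$. The lowest order part of a relation among the $F_i$ over $\mathcal F$ would be a relation among their initial terms. Hence the $F_i$ are independent over $\mathcal F$, and $\operatorname{trdeg}\mathcal F\le d-r$. $\square$

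## 3. Magnetic flows on symmetric spaces

In this section $\theta=1-2A$ is an automorphism of $\mathfrak g$. We assume neither compactness nor positivity. Set
$$L(\lambda)=P+\tfrac12(\lambda x-\lambda^{-1}\theta x),\qquad B(\lambda)=-\tfrac12(\lambda x+\lambda^{-1}\theta x).$$
Since $[x,Ax]=-\frac12[x,\theta x]$, equations (2.1) give $\dot L=[L,B]$. Moreover,
$$\theta L(\lambda)=-L(1/\lambda),\qquad H_a=\tfrac12\langle L(-1),L(-1)\rangle.\tag{3.1}$$

**Lemma 2.** *The functions $\psi(L(\lambda))$, where $\psi$ is an invariant polynomial on $\mathfrak g$, Poisson commute.*

*Proof.* Extend them to $K$-invariant functions on $T^*G$ by allowing $P\in\mathfrak g$. Up to sign, the bracket of two functions of $(x,P)$ is
$$\langle P,[F_P,F'_P]\rangle+\langle x,[F_P,F'_x]+[F_x,F'_P]\rangle .$$
For generic $\mu,\nu$ put $X=\nabla\psi(L(\mu))$, $X'=\nabla\psi'(L(\nu))$, $Z=[X,X']$ and $Z'=[X,\theta X']$. The bracket of $\psi(L(\mu))$ and $\psi'(L(\nu))$ is
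$$\Big(\langle P,Z\rangle+\tfrac{\mu+\nu}2\langle x,Z\rangle\Big)-\tfrac12\Big(\nu^{-1}\langle x,Z'\rangle+\mu^{-1}\langle\theta x,Z'\rangle\Big).$$
The quadratic polynomial $\lambda\langle L(\lambda),Z\rangle$ vanishes at $\mu$ and $\nu$. By (3.1), $\lambda\langle L(\lambda),Z'\rangle$ vanishes at $\mu$ and $1/\nu$. Both parentheses vanish by Vieta's formulas. $\square$

The next two lemmas hold for any complex reductive Lie algebra $\mathfrak g$. Let $\mathbb F\supset\mathbb C$ be a field with commuting derivations $\partial_1,\partial_2$. We use the notation of differential forms, evaluating two-forms on $(\partial_1,\partial_2)$.

Call $S\in\mathfrak g\otimes\mathbb F$ *isospectral* if $d\psi(S)=0$ for all invariants $\psi$. Each level set of the invariants is a finite union of orbits, so $S$ then lies in an orbit defined over the algebraic closure of the constants. Thus $\partial_iS=[\xi_i,S]$ for some $\xi_i\in\mathfrak g\otimes\mathbb F$, and
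$$\Omega_S=\langle S,[\xi_1,\xi_2]\rangle\in\mathbb F$$
is the pull-back of the Kirillov–Kostant form. The Maurer–Cartan equation gives
$$\Omega_S=\Omega_{S'}-d\langle S,d\gamma\,\gamma^{-1}\rangle\qquad\text{if } S=\operatorname{Ad}_\gamma S'.\tag{3.2}$$
If $\mathfrak b$ is a Borel subalgebra and $y\in\mathfrak b$, an adjoint orbit meets $y+[\mathfrak b,\mathfrak b]$ in an isotropic subvariety [CG, Theorem 3.3.7]. Hence $\Omega_{S'}=0$ for isospectral $S'\in\mathfrak b\otimes\mathbb F$. Below, $d\lambda=0$.

**Lemma 3.** *Let $S$ be an isospectral power series in $\lambda-\lambda_0$, where $\lambda_0\in\overline{\mathbb F}$. Then $\Omega_S$ has no pole at $\lambda_0$. If $\lambda_0\in\mathbb C$, its value there is $\Omega_{S(\lambda_0)}$.*

*Proof.* By Puiseux's theorem, $S$ lies in a Borel subalgebra defined over $\overline{\mathbb F}((s))$, where $s^N=\lambda-\lambda_0$. Since the flag variety is projective, $S=\operatorname{Ad}_\gamma S'$ with $\gamma\in G(\overline{\mathbb F}[[s]])$ and $S'$ in a fixed Borel subalgebra. Hence $\Omega_S=-d\langle S,d\gamma\,\gamma^{-1}\rangle$.

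If $\lambda_0\in\mathbb C$, the derivations act on the coefficients only, and both claims follow. In general, $\partial_i$ has the additional term $-N^{-1}(\partial_i\lambda_0)s^{1-N}\partial_s$. As $\Omega_S$ is alternating, its pole in $s$ has order at most $N-1$. Being a Laurent series in $s^N$, it has no pole. $\square$

**Lemma 4.** *Let $S=\lambda a+S_0+O(\lambda^{-1})$ be isospectral, with $a\in\mathfrak g$ semisimple. Then $\Omega_S=\Omega_{\operatorname{pr}_{\mathfrak g_a}S_0}+O(\lambda^{-1})$.*

*Proof.* Since $\operatorname{ad}a$ is invertible on $\mathfrak g_a^\perp$, we can solve $S=\operatorname{Ad}_\gamma(\lambda a+S')$ order by order. Here $\gamma=\exp\sum_{i\ge1}\lambda^{-i}y_i$ with $y_i\perp\mathfrak g_a$, and $S'=\operatorname{pr}_{\mathfrak g_a}S_0+O(\lambda^{-1})$ takes values in $\mathfrak g_a$. Then
$$\langle S,d\gamma\,\gamma^{-1}\rangle=\langle a,dy_1\rangle+O(\lambda^{-1})=O(\lambda^{-1}).$$
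The invariants of $\mathfrak g_a$ are algebraic over those of $\mathfrak g$, and $a$ is central in $\mathfrak g_a$. So $S'$ is isospectral in $\mathfrak g_a$, and $\Omega_{\lambda a+S'}=\Omega_{S'}$. Apply (3.2), and Lemma 3 in the variable $\lambda^{-1}$. $\square$

**Theorem 1.** *On a semisimple symmetric space, the magnetic flow $H_a$ is Liouville integrable by polynomial integrals for every $a\in\mathfrak g$. If $a$ is semisimple, which is automatic for compact $G$, then:*

(i) *The generic common level sets of the functions $\psi(L(\lambda))$ and $\Phi_a$ are isotropic.*

(ii) *For $b$ regular semisimple in $\mathfrak g_a$, the functions $\psi(L(\lambda))$ and $\varphi(\Phi_a+\lambda b)$ form a complete commutative set. Here $\varphi$ runs over the invariants of $\mathfrak g_a$.*

*Proof.* Let $a$ be semisimple. Let $\mathbb F$ be the function field of an irreducible component of a complex level set of either family, with any two commuting derivations.

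The element $L$ is isospectral, so $\Omega_L\in\mathbb F(\lambda)$ is a Laurent polynomial by Lemma 3. By (3.1), $\Omega_L(1/\lambda)=-\Omega_L(\lambda)$, so its constant term is zero. On the other hand, by (3.2),
$$\Omega_L=\Omega_{\operatorname{Ad}_gL}+d\langle L,g^{-1}dg\rangle,\qquad \operatorname{Ad}_gL=\tfrac12\lambda a+\Phi+O(\lambda^{-1}).$$
By Lemma 4, the constant term is $\Omega_{\Phi_a}+\omega$. Hence $\omega=-\Omega_{\Phi_a}$ on the level set, which proves (i).

The functions in (ii) commute by Lemma 2, the $G_a$-invariance of $L$, and the argument shift theorem [MF]. On their level set, $\Omega_{\Phi_a+\lambda b}$ is a polynomial in $\lambda$ by Lemma 3. It vanishes at infinity by Lemma 4, because the centralizer of $b$ in $\mathfrak g_a$ is abelian. Thus it is zero, and its value at $\lambda=0$ gives $\omega=0$.

For regular semisimple $a$, the components $\langle\nabla\psi(a),\Phi\rangle$ of $\Phi_a$ are among the coefficients of the $\psi(L(\lambda))$. So these coefficients alone are complete.

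Now let $a$ be arbitrary, and choose $b$ so that $a+\tau b$ is generically regular semisimple. The coefficients for $a+\tau b$, together with $\tau$, generate a Poisson commutative algebra of transcendence degree $\dim M+1$. The lowest coefficients in $\tau$ of its elements commute and include $H_a$. By Lemma 1, $\dim M$ of them are independent. $\square$

## 4. Quadratures along trajectories of integrable systems

A regular vector field $D$ on a smooth irreducible complex variety $X$ is *rationally integrable* (cf. [Bo]) if there are $k$ independent rational vector fields and $\dim X-k$ independent rational functions with the following properties. The fields commute with each other and with $D$, and the functions are annihilated by the fields and by $D$.

This property passes to products. It also passes to the tangent lift of $D$ to $TX$: take the complete and vertical lifts of the fields, and the functions together with their differentials.

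A meromorphic function of $t$ on a small disc, which we may shrink, is *admissible* if it is the restriction of a rational function to a trajectory of some rationally integrable field. The trajectory may lie in the singular set of the integrals. Taking products, we see that admissible functions form a differential field. Taking tangent lifts, we see that the parameter derivatives of a regular function along a holomorphic family of trajectories are admissible.

Let $\mathbb F_0$ denote a finitely generated differential field of functions of $t$, of transcendence degree one over $\mathbb C$. For $r\in\mathbb F_0$, both $r$ and $R=\int r\,dt$ are admissible, since the corresponding field on (curve)$\times\mathbb C$ commutes with $\partial/\partial R$.

**Lemma 5.** *The field $\mathbb F_0$ and any finite set of admissible functions lie in a differential field of functions of $t$ that embeds in a finitely generated differential field $(\mathbb E,D)$ with the following property. If $\mathcal C$ is the field of constants of $\mathbb E$, then $\operatorname{Der}(\mathbb E/\mathcal C\mathbb F_0)$ is spanned by derivations that commute with each other and with $D$.*

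*Proof.* The given functions lie in $\mathbb C(Z)$, where $Z\subset X$ is the Zariski closure of a trajectory of a rationally integrable field $D$. As in [AZ], the functions and fields from the definition give $m=\dim X$ independent commuting integrals of the Hamiltonian $\langle p,D\rangle$ on $T^*X$.

Choose étale coordinates $(y,n)$ at a general point of $Z=\{n=0\}$. The substitution $n\mapsto\tau n$, $p_n\mapsto\tau^{-1}p_n$ gives a Poisson embedding
$$\mathbb C(T^*X)\subset\mathbb E((\tau)),\qquad \mathbb E=\mathbb C(Z)(n,p_y,p_n).$$
The initial terms generate $\mathbb C(Z)(\tau n,p_y,\tau^{-1}p_n)\cong\mathbb E$. Since $Z$ is invariant, $\langle p,D\rangle=\mathcal H+O(\tau)$, and the Hamiltonian derivation of $\mathcal H$ on $\mathbb E$ extends $D|_Z$. We call it $D$ again. By Lemma 1, it has $m$ independent commuting integrals in $\mathbb E$. Let $\delta_1,\dots,\delta_m$ be their Hamiltonian derivations.

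The space $\operatorname{Der}(\mathbb E/\mathcal C)$ is a subspace of $\bigoplus\mathbb E\delta_i$, stable under brackets with $D$ and with each $\delta_i$. Take its reduced echelon basis. The bracket of a basis element with $D$ or $\delta_i$ has zero pivot entries, so it vanishes. Hence the coefficients of the basis elements are annihilated by $D$ and all $\delta_i$, and the basis elements commute with each other and with $D$.

Finally, take $s\in\mathbb F_0\setminus\mathbb C$. For a basis element $\delta$, the ratio $\delta s/Ds$ lies in $\mathcal C$, because $Ds$ is algebraic over $\mathbb C(s)$. The derivations $\delta-(\delta s/Ds)D$ are the required ones. $\square$

**Lemma 6.** (i) *Let $r_1,\dots,r_m\in\mathbb F_0$ be linearly independent over $\mathbb C$ modulo derivatives of elements of $\mathbb F_0$, and let $R_i=\int r_i\,dt$. If $I=\int\sum c_{ij}R_ir_j\,dt$ is admissible, with $c_{ij}\in\mathbb C$, then $c_{ij}=c_{ji}$.*

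(ii) *Let $\phi=(\cosh t)^{-c}$, where $-1<c<2$. Then $\phi$ has no primitive of the form $r\phi$ with $r$ algebraic in $e^t$. If $c$ is irrational, then $I=\int\phi\,dt$ is not admissible.*

*Proof.* Let $V$ be the $\mathcal C$-span of the derivations in Lemma 5. Recall that a differential field of functions of $t$ is linearly disjoint from $\mathcal C$ over $\mathbb C$.

(i) By Ostrowski's theorem, the $R_i$ are algebraically independent over $\mathbb F_0$, hence over $\mathcal C\mathbb F_0$. So $\rho_i(\delta)=\delta R_i\in\mathcal C$ are independent linear forms on $V$. From $D\delta I=\delta DI$ we get $\delta I\in\sum c_{ij}\rho_i(\delta)R_j+\mathcal C$. Therefore
$$\delta'\delta I=\sum c_{ij}\rho_i(\delta)\rho_j(\delta'),$$
and the left side is symmetric in $\delta,\delta'$.

(ii) We show that $\dot r-cr\tanh t=1$ has no solution algebraic in $e^t$, over any field of constants. Taking the trace, we may assume that $r$ is rational in $e^t$. It has no pole at finite $t$, since a pole of order $k$ would require $k+c=0$. So $r$ is a Laurent polynomial in $e^t$. An extreme term $e^{\pm kt}$, $k\ge1$, requires $k=c=1$, and for $c=1$ the form $\phi\,dt$ has nonzero residues. A constant $r$ is not a solution either.

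Suppose that $c$ is irrational and $I$ is admissible, and take $\mathbb F_0=\mathbb C(e^t)$. Then $\delta\phi=\rho(\delta)\phi$ and $\delta I=\rho(\delta)I+\sigma(\delta)$ for linear forms $\rho,\sigma:V\to\mathcal C$. Here $\rho\ne0$, since $\phi$ is transcendental over $\mathbb F_0$. Commutativity of $V$ gives $\sigma=\kappa\rho$ with $\kappa\in\mathcal C$. Thus $r=(I+\kappa)/\phi$ is annihilated by $V$, and is an algebraic solution of the equation above. This is a contradiction. $\square$

From now on $M=G/K$ is normal homogeneous and $K$ is connected.

**Proposition 1.** *Suppose that the set of $a\in\mathfrak g$ for which $H_a$ is polynomially integrable is not contained in a countable union of proper algebraic subsets. Then the following holds.*

$(*)$ *Let $e\in\mathfrak g^{\mathbb C}$ be nilpotent, and consider a holomorphic family of complex solutions of (2.1) with $a=e$. If $w$ is orthogonal to the centralizer of $\mathfrak g^{\mathbb C}_e$, then $\int\langle Y,w\rangle dt$ and its parameter derivatives are admissible.*

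*Proof.* Let $F=\sum F_k$ be an integral of $H_a$, with $F_k$ homogeneous of degree $k$ in momenta. The bracket $\{\langle P,P\rangle,F_k\}$ is a sum of brackets of $F_{k+1}$ and $F_{k+2}$ with $G$-finite functions. Killing tensors of degree $k$ form a finite-dimensional space, so all $F_k$ are $G$-finite by downward induction. Hence $F$ is a regular function on the affine variety $X=T^*(G^{\mathbb C}/K^{\mathbb C})$.

Exhaust $\mathbb C[X]$ by a sequence of finite-dimensional subspaces. For each of them consider the dimension of the space of integrals of $H_a$ in it, the generic rank $r$ of their differentials, and the generic rank $r'$ of their Poisson matrix. These three numbers are constant for $a$ outside a proper algebraic subset, and there the integrals have a basis rational in $a$. The level sets are isotropic exactly when $2r-r'=\dim X$.

Let $D$ be the field on $X\times\mathfrak g^{\mathbb C}$ defined by all the $H_a$, and let $\mathcal F$ be its field of rational integrals. By the hypothesis and the preceding paragraph, the generic level sets of $\mathcal F$ are isotropic in $X$.

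Let $F_i$ be a transcendence basis of $\mathcal F$ over $\mathbb C(\mathfrak g)$, with Hamiltonian fields $X_{F_i}$. The tangent spaces of the level sets then have a basis of fields $\sum c_iX_{F_i}$, where $c_i\in\mathcal F$ and $\sum_i c_i\{F_i,F_j\}=0$. These fields commute with $D$. The commutator of two of them is symplectically dual to $\pm\sum c_ic_j'\,d\{F_i,F_j\}$, which vanishes by the Leibniz rule. Thus $D$ is rationally integrable.

Now extend the given family to $a=e+\varepsilon b$, keeping the initial values of $(g,P)$. For $z\in\mathfrak g_e^{\mathbb C}$, equation (2.2) gives
$$\partial_\varepsilon\langle\Phi,z\rangle\big|_{\varepsilon=0}=\int\langle Y,[z,b]\rangle\,dt .$$
The left side and its parameter derivatives are admissible. Indeed, $\Phi$ differs from its value on the magnetic trajectory by $e^{t\operatorname{ad}a}$, whose Taylor coefficients in $\varepsilon$ are polynomials in $t$. The elements $[z,b]$ span the orthogonal complement of the centralizer of $\mathfrak g_e^{\mathbb C}$. $\square$

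## 5. Motion in nilpotent magnetic fields

Until the statement of Theorem 2, all Lie algebras are complexified and $(*)$ is assumed. A decomposition of $\mathfrak g$ into $A$-invariant ideals locally splits $M$ into a Riemannian product, and the factors inherit $(*)$. So we also assume that $\mathfrak g$ has no proper nonzero $A$-invariant ideal.

### 5.1. Three types of subspaces

For an arbitrary Cartan subalgebra, consider an element $h_0$ of one of the following types.

- **I.** $h_0=\alpha^\vee$, where $\alpha$ is a long root of a simple ideal $\mathfrak g_1$.
- **II.** $h_0=\alpha^\vee+\beta^\vee$, where $\alpha,\beta$ are orthogonal long roots of a simple ideal $\mathfrak g_1$.
- **III.** $h_0=\alpha^\vee+\beta^\vee$, where $\alpha,\beta$ are long roots of different simple ideals $\mathfrak g_1,\mathfrak g_2$.

The eigenspaces of $\operatorname{ad}h_0$ give a grading $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g(j)$. Put
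$$U=\mathfrak g(2),\qquad\mathfrak n=\mathfrak g(1)\oplus U,\qquad\mathfrak p=\mathfrak g(0)\oplus\mathfrak n .$$

We recall the standard structure of these gradings. In type I, $U$ is a line. In types II and III, $U$ carries a nondegenerate quadratic form, invariant under $\mathfrak g(0)$ up to scale, whose nonzero null vectors are long root vectors. In type III, $U=\mathfrak g_\alpha\oplus\mathfrak g_\beta$. In type II, $\dim U\ge3$ and $[U,\mathfrak g(-2)]=\mathbb Ch_0\oplus\mathfrak{so}(U)$. In every type, the orthogonal complement of $[U,\mathfrak g(-2)]$ in $\mathfrak g(0)$ is the kernel of the action on $U$. Every non-null vector of $U$ (every nonzero one in type I) belongs to an $\mathfrak{sl}_2$-triple with neutral element $h_0$.

Call $U$ *active* if $Q|_U\ne0$ and, in types II and III, $Q$ vanishes on all long root vectors of the ideals involved. In these two types $Q|_U$ is then the quadratic form just described. Fix an active $U$.

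We have
$$\langle y,[x,Ax]\rangle=Q([y,x],x).\tag{5.1}$$
So $[x,Ax]=0$ on any orbit on which $Q$ vanishes. It follows that $[x,Ax]=Q(x)h'$ for $x\in U$, with a fixed $h'\in\mathfrak p$. By (5.1), the component of $h'$ in $\mathfrak g(0)$ is central and dual to $\alpha$ in type I, and to $(\alpha+\beta)/2$ otherwise. Thus it is proportional to
$$h=h_0\quad\text{(types I, II)},\qquad h=c_1\alpha^\vee+c_2\beta^\vee,\quad c_i>0,\ c_1+c_2=2\quad\text{(type III)}.$$
The numbers $c_i$ depend on the scalar product and may be irrational.

Since $\operatorname{ad}h$ has positive eigenvalues on $\mathfrak n$, we can conjugate the grading by $\exp\mathfrak n$ so that $h'\in\mathbb Ch$. Then $h\in[\mathfrak k,\mathfrak m]\subset\mathfrak m$. The set
$$\Sigma=\{e\in U:\ [e,Ae]=h\}$$
spans $U$. For $e\in\Sigma$, the algebra $\mathfrak g_e$ contains $\mathfrak n$ and all the ideals not involved, so its centralizer lies in $U$. In type II the centralizer is $\mathbb Ce$, since $\mathfrak g_e$ also contains $\mathfrak{so}(U)_e$. Therefore $(*)$ applies to the components of $Y$ of degrees $0$ and $1$, and in type II to the component of degree $2$ modulo $\mathbb Ce$.

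Write $A|_U=\sum A_j$ with $A_j:U\to\mathfrak g(j)$. The map $A_{-2}$ is invertible, because $Q|_U$ is nondegenerate. Comparing degrees in $[x,Ax]=Q(x)h'$ gives
$$A_{-1}=0,\qquad[x,A_0x]=0.\tag{5.2}$$
Let $\mathfrak l=\mathfrak g(0)\cap h^\perp$. By (5.1), this is the reductive algebraic subalgebra of $\mathfrak g(0)$ preserving $Q|_U$. Put
$$\mathfrak s=\mathfrak k\cap\mathfrak p,\qquad W=\mathfrak m\cap(\mathfrak l\oplus\mathfrak n).$$
A dot will denote the action of $\mathfrak l$ on $\operatorname{Hom}(U,\mathfrak g)$.

**Lemma 7.** *If a component of $A|_U$ in a $\mathfrak g(0)$-invariant decomposition of $\operatorname{Hom}(U,\mathfrak g)$ is annihilated by the projection of $W$ to $\mathfrak l$, then it is $\mathfrak l$-equivariant.*

*Proof.* An element $y\in\mathfrak s$ is orthogonal to $h$, so it preserves $Q|_U$. Also $\operatorname{ad}y$ commutes with $A$. Applying it to $[x,Ax]=Q(x)h'$ gives $[y,h]=0$. Hence $\mathfrak s\subset\mathfrak l$ and $\mathfrak s\cdot A|_U=0$. Since $W^\perp=\mathfrak k+\mathbb Ch+\mathfrak n$, we get $W^\perp\cap\mathfrak l=\mathfrak s$. So the projection of $W$ is the orthogonal complement $\mathfrak s^\perp$ of $\mathfrak s$ in $\mathfrak l$.

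The annihilator $\mathfrak q\subset\mathfrak l$ of the component is an algebraic subalgebra containing $\mathfrak s+\mathfrak s^\perp$, so $\mathfrak q^\perp\subset\mathfrak q$. Let $\mathfrak q=\mathfrak r\oplus\mathfrak u$, with $\mathfrak r$ reductive and $\mathfrak u$ the Lie algebra of the unipotent radical. The kernel of the scalar product on $\mathfrak q$ is $\mathfrak u$, so $\dim\mathfrak r+2\dim\mathfrak u=\dim\mathfrak l$.

A maximal unipotent subalgebra of $\mathfrak q$ thus has dimension $\frac12(\dim\mathfrak l-\operatorname{rank}\mathfrak r)$. This forces $\operatorname{rank}\mathfrak r=\operatorname{rank}\mathfrak l$, and $\mathfrak q$ contains a Borel subalgebra of $\mathfrak l$. A vector annihilated by a Borel subalgebra is invariant. $\square$

### 5.2. Hyperbolic solutions

Let $e\in\Sigma$, and let $z=z_0+z_1+z_2\in W$ with $z_j\in\mathfrak g(j)$. The functions
$$u=\frac1{\sqrt2\cosh t},\qquad v=\tfrac12\tanh t$$
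satisfy $\dot u=-2uv$ and $\dot v=u^2$. Put $g_0=\exp(-\frac12(\log u)h)$, and define
$$P=vh+\tau z,\qquad \dot g=gP,\qquad g(0)=g_0(0).$$
Then $x=\operatorname{Ad}_g^{-1}e$ stays in $U$ and $Q(x)=u^2Q(e)$. So $[x,Ax]=u^2h=\dot P$, and we have a family of solutions of (2.1) with $a=e$. At $\tau=0$ we have $g=g_0$ and
$$Y=\mathcal Ae,\qquad\partial_\tau Y=t\,(z_0\cdot\mathcal A)e+\Big[\int_0^t\operatorname{Ad}_{g_0}(z_1+z_2)\,dt,\ \mathcal Ae\Big],\tag{5.3}$$
where $\mathcal A=\operatorname{Ad}_{g_0}A\operatorname{Ad}_{g_0}^{-1}|_U$.

**Lemma 8.** *In types I and II, $A_0$ is $\mathfrak l$-equivariant, $A_1=0$, and $[z_1,A_0e]=0$ for all $z\in W$. Moreover, $\mathfrak g=\mathfrak g_1$.*

*Proof.* Here $\mathcal A=u^2A_{-2}+uA_0+u^{1/2}A_1+A_2$. Modulo $\mathbb C(e^t)$, the components of $\partial_\tau Y$ of degrees $0$ and $1$ are
$$t\,u\,(z_0\cdot A_0)e,\qquad t\,u^{1/2}(z_0\cdot A_1)e+u\Big(\int_0^t u^{-1/2}dt\Big)[z_1,A_0e].$$
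By Lemma 6(ii), none of $1,u,u^{1/2},u^{-1/2}$ is a derivative in $\mathbb F_0=\mathbb C(e^t,u^{1/2})$. The automorphism $t\mapsto t+\pi i$ multiplies them by four different constants, so they are independent modulo derivatives. By $(*)$ and Lemma 6(i), all three vector coefficients above vanish. By Lemma 7, $A_0$ and $A_1$ are equivariant.

In type I, a nonzero $\mathfrak l$-invariant vector in $\mathfrak g(1)$ would have weight $\alpha/2$, which is not a root. In type II, the element $\alpha^\vee-\beta^\vee\in\mathfrak l$ has even eigenvalues on $U$ and odd ones on $\mathfrak g(1)$. In both cases $A_1=0$.

The other simple ideals lie in $\mathfrak l$ and annihilate $U$, hence also $A_0U$. So $AU\subset\mathfrak g_1$. The active conjugates of $U$ span $\mathfrak g_1$, and therefore $\mathfrak g_1$ is $A$-invariant. $\square$

**Lemma 9.** *In type III, $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ and $\mathfrak k$ is the graph of an isomorphism $\mathfrak g_1\to\mathfrak g_2$.*

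*Proof.* Write $e=e_1+e_2$ with $e_i\in\mathfrak g_i$. The expressions (5.3) are linear in $e$, and $se_1+s^{-1}e_2\in\Sigma$ for all $s\ne0$. So $(*)$ applies to them with $e_1$ in place of $e$.

By (5.2), $A_0U$ is orthogonal to $[U,\mathfrak g(-2)]=\mathbb C\alpha^\vee\oplus\mathbb C\beta^\vee$. Modulo this plane, the degree $0$ components in (5.3) are
$$u^{c_1}A_0e_1,\qquad t\,u^{c_1}(z_0\cdot A_0)e_1 .$$
If $c_1$ is irrational, then $A_0e_1=0$ by Lemma 6(ii). If $c_1$ is rational, then $1$ and $u^{c_1}$ are independent modulo derivatives as before, since $0<c_1<2$. So $A_0|_{\mathbb Ce_1}$ is equivariant by Lemmas 6(i) and 7. But $\alpha^\vee-\beta^\vee\in\mathfrak l$ acts by $2$ on $e_1$ and by $0$ on $\mathfrak g(0)$, so again $A_0e_1=0$. By symmetry, $A_0=0$.

Let $A_1'$ be the $\mathfrak g_1$-component of $A_1$. The components of (5.3) in $\mathfrak g_1\cap\mathfrak g(1)$ are now
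$$u^{c_1/2}A_1'e_1,\qquad t\,u^{c_1/2}(z_0\cdot A_1')e_1 .$$
Since $\alpha^\vee-\beta^\vee$ acts there by $1$, the same argument gives $A_1'e_1=0$. Also $A_{-2}e_1\in\mathfrak g_2$, because $Q(e_1)=0$.

Hence $Ae_1\in\mathbb Ce_1\oplus\mathfrak g_2$ for a dense set of long root vectors $e_1\in\mathfrak g_1$, and likewise with the ideals interchanged. Thus $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$, and the diagonal blocks of $A$ are scalar. The off-diagonal blocks are real and nonzero, so $A^2=A$ shows that they are invertible. The subalgebra $\mathfrak k=\ker A$ is therefore the graph of an isomorphism. $\square$

### 5.3. Elliptic solutions

Let $U$ be of type I or II. Then $e$, $h$ and $f=A_{-2}e$ form an $\mathfrak{sl}_2$-triple. For $x\in U$ we have $x-Ax\in\mathfrak k$, and hence
$$x^*:=\tfrac12[h,x-Ax]-Ax=x-2A_2x-A_0x\in\mathfrak m .$$
Orthogonality of $x^*$ to $y-Ay$ gives
$$Q(x-2A_2x,\,y)=\langle A_0x,A_0y\rangle,\qquad x,y\in U.\tag{5.4}$$

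**Lemma 10.** *Suppose that $A_0\ne0$. Then there are an $A$-invariant simple subalgebra $\mathfrak g'\supset U$, an involutive automorphism $\theta$ of $\mathfrak g'$, and an element $p\in\mathfrak g'\cap\mathfrak g(j)$ such that $A|_{\mathfrak g'}$ commutes with $\operatorname{ad}\mathfrak g'^\theta$ and*
$$\mathfrak k\cap\mathfrak g'\subset\mathfrak g'^\theta,\qquad \theta h=-h,\qquad[p,\theta p]\in\mathbb C^*h,\qquad[p,A_0e]\notin\mathbb Ce .$$
*In type I, $j=1$. In type II, $j=2$ and $[p,[p,f]]\in\mathbb Ce$.*

*Proof. Type I.* By equivariance, $A_0e$ is central in $\mathfrak l$. This centre is nonzero only for $\mathfrak g=\mathfrak{sl}_n$, $n\ge3$, and then $A_0e$ acts invertibly on $\mathfrak g(1)$. By Lemma 8, $\mathfrak m\cap\mathfrak n=\mathfrak m\cap U$, which is zero because $A_{-2}$ is injective. Thus $\mathfrak k+\mathfrak p=\mathfrak g$. So the $K^{\mathbb C}\times\mathbb C^*$-orbit of $e$ is open in the variety $\mathcal O$ of nilpotent matrices of rank one.

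On the $(n-2)$-dimensional kernel of the matrix $[e,Ae]$, the matrix $Ae$ acts as a scalar $\ell(e)\ne0$. This defines a $K$-invariant rational function $\ell$ on $\mathcal O$, homogeneous of degree one. Since there is an open orbit, $\ell^2$ is proportional to $Q$. So $\ell$ is regular on $\mathcal O$, and it is linear by the Borel–Weil theorem: $\ell(x)$ is proportional to $\operatorname{tr}(\sigma x)$, where $\sigma$ commutes with $K$.

The open orbit also shows that all $K$-invariant linear forms are proportional. Hence $\sigma$ may be taken Hermitian, and $\sigma^2$ is a combination of $\sigma$ and $1$. Adding a scalar and rescaling, we get $\sigma^2=1$. Put $\mathfrak g'=\mathfrak g$, $\theta=\operatorname{Ad}\sigma$ and $\Pi_\pm=(1\pm\sigma)/2$.

By (5.1), $h$ is proportional to $[e,\sigma]$. As $\operatorname{tr}(\sigma e)\ne0$, there is a basis in which $e\in\mathbb CE_{12}$, $h=E_{11}-E_{22}$, and $\sigma$ interchanges the first two vectors and is diagonal on the others. The matrix $e-Ae$ commutes with $\sigma$, and it consists of a $2\times2$ block and a scalar block. So it is a linear combination of $\Pi_+e\Pi_+$, $\Pi_-e\Pi_-$ and $1$.

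By invariance and linearity, $x-Ax$ is the traceless part of a fixed combination of $\Pi_\pm x\Pi_\pm$ for every $x\in\mathfrak g$. Thus $A$ commutes with $\operatorname{ad}\mathfrak g^\theta$. Take $p=E_{13}+E_{32}$, for which $[p,\theta p]=\pm h$.

*Type II.* The $\mathfrak{so}(U)$-module $U$ occurs in $\mathfrak l$ only if $\dim U=3$. Then $A_0:U\to\mathfrak{so}(U)$ is a multiple of the vector product. By (5.4), $A_2$ is a scalar $s$. Put
$$\mathfrak g'=U\oplus\mathbb Ch\oplus\mathfrak{so}(U)\oplus\mathfrak g(-2)\cong\mathfrak{so}_5 .$$
This algebra is spanned by $(1-A)U\subset\mathfrak k$ and by the elements $Ax$, $x^*$, $h$ of $\mathfrak m$, where $x\in U$. So it is $A$-invariant, and $\mathfrak k\cap\mathfrak g'=(1-A)U$.

If $s=1$, then $\mathfrak k$ contains $f+A_0e$, and hence its semisimple part $A_0e$. This is impossible, since $\langle A_0e,e^*\rangle\ne0$. So $s\ne1$, and
$$\mathfrak{so}(U)\oplus(1-A)U=\mathfrak{so}(U)\oplus\{(1-s)x-A_{-2}x:\ x\in U\}.$$
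Up to conjugation by $\exp\mathbb Ch$, this is the standard $\mathfrak{so}_4\subset\mathfrak{so}_5$. It is the fixed algebra of an involution $\theta$ with $\theta h=-h$ and $\theta|_U=A_{-2}/(s-1)$. It contains $\mathfrak k\cap\mathfrak g'$ as an ideal, so its adjoint action commutes with $A|_{\mathfrak g'}$.

Take $p\in U$ with $Q(p)\ne0$ and $Q(p,e)=0$. Then $[p,\theta p]\in\mathbb C^*h$, and $[p,A_0e]$ is a nonzero multiple of $e\times p$. The rotation by $\pi$ about $e$ fixes $f$ and reverses $p$, so $[p,[p,f]]\in\mathbb Ce$. $\square$

**Lemma 11.** *In types I and II, $A_0=0$.*

*Proof.* Suppose not, and apply Lemma 10. For $a=e$, $g\in G'$ and $P\in\mathfrak g'$ with $\theta P=-P$, equations (2.1) describe the natural system with potential $\frac12Q(x)$ on the complex symmetric space of $(\mathfrak g',\theta)$. The vector $Y$ depends only on the point of this space.

Consider the surface $g=\exp(Np)\exp(-\frac12(\log u)h)$ in that space, where now $N$ and $u$ are coordinates. It is totally geodesic, being open in an orbit of the $\theta$-invariant $\mathfrak{sl}_2$ spanned by $p,h,\theta p$. On it $x=ue$, so the force $u^2h$ is tangent to it. Thus the surface is invariant, with Lagrangian
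$$\tfrac18\langle h,h\rangle\,u^{-2}\dot u^2-\tfrac14\langle p,\theta p\rangle\,u^j\dot N^2-\tfrac12Q(e)\,u^2 .$$
All three coefficients are nonzero. Take a solution with zero energy and $u^j\dot N=1$. In terms of $w=1/u$,
$$\dot N=w^j,\qquad\dot w^2=b_0+b_1w^{j+2},\qquad b_0b_1\ne0.$$

For $j=1,2$, the function $w^j$ is a multiple of a Weierstrass $\wp$-function. It has no residues and is not the derivative of an elliptic function, whereas $u$ has nonzero residues. By Lemma 6(i), $\int uN\,dt$ is not admissible.

Along this solution,
$$Y=e^{N\operatorname{ad}p}\,(u^2f+uA_0e+A_2e).$$
For $j=2$, the component of degree $2$ is $uN[p,A_0e]$ modulo $\mathbb Ce$, which contradicts $(*)$. For $j=1$, the component of degree $1$ is
$$uN[p,A_0e]+\tfrac16u^2N^3(\operatorname{ad}p)^3f .$$
The second term has an admissible primitive, because differentiation shows that
$$b_0\int u^2N^3dt=\frac{b_1}8N^4-\frac{\dot w}wN^3+3wN^2-\frac4{b_1}\dot wN+\frac2{b_1}w^2 .$$
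So $(*)$ is contradicted again. $\square$

## 6. Reduction to symmetric spaces

**Lemma 12.** *If there is an active subspace of type I or II, then $(\mathfrak g,\mathfrak k)$ is a symmetric pair.*

*Proof.* By Lemma 8, $\mathfrak g$ is simple. Also $\mathfrak k\ne0,\mathfrak g$, since $Q$ is nonzero on a nilpotent element. The claim is clear in rank one, so let the rank be at least two.

By Lemma 11 and (5.4), $Ae=f+\frac12e$. So the real orthogonal involution $\theta=1-2A$ sends $e$ to $-2f$, which lies in the adjoint orbit $\mathcal O$ of $e$. This applies to every point of $\mathcal O$ at which $Q\ne0$. Hence $\theta$ preserves the closure $\overline{\mathcal O}$.

The real skew-symmetric operators preserving $\overline{\mathcal O}$ form a Lie algebra that is normalized by $\theta$ and contains the adjoint operators. It is not the whole orthogonal algebra, since not every null vector is nilpotent. For a compact simple group $G$ of rank at least two, the space $SO(\dim G)/\operatorname{Ad}G$ is isotropy irreducible [Wo]. So the adjoint algebra is a maximal subalgebra of the orthogonal one, and $\theta$ normalizes it.

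By Schur's lemma, $\theta$ or $-\theta$ is an automorphism. In the second case $[\mathfrak k,\mathfrak m]\subset\mathfrak k\cap\mathfrak m=0$, and $\mathfrak k$ would be an ideal. $\square$

**Lemma 13.** *If there is no active subspace, then $\mathfrak g$ is simple, and either $\mathfrak k\in\{0,\mathfrak g\}$, or $(\mathfrak g,\mathfrak k)$ is $(\mathfrak{so}_7,G_2)$ or $(G_2,\mathfrak{sl}_3)$.*

*Proof.* The form $Q$ vanishes on all long root vectors, and hence on all subspaces $U$ of the three types. Long root vectors span each simple ideal, so type III shows that these ideals are $A$-invariant. Thus $\mathfrak g$ is simple.

As a linear form on $S^2\mathfrak g$, $Q$ annihilates the submodules generated by the spaces $S^2U$. These contain the irreducible summands with extreme weights $2\alpha$ and $\alpha+\beta$. In the well-known decomposition of $S^2\mathfrak g$, the only other nontrivial summands are:

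- the adjoint module for $\mathfrak{sl}_n$, $n\ge3$;
- $\Lambda^2_0\mathbb C^{2n}$ for $\mathfrak{sp}_{2n}$, $n\ge2$;
- $\Lambda^4\mathbb C^7$ for $\mathfrak{so}_7$;
- the $27$-dimensional module for $G_2$.

For all other algebras $A$ is scalar, so $\mathfrak k\in\{0,\mathfrak g\}$.

*The cases $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$.* Here $Q(x)=\operatorname{tr}(Cx^2)$ for a complex or quaternionic Hermitian matrix $C$, which we may take diagonal. Then $A$ preserves each root space, and $Q$ is proportional to the scalar product on each root $\mathfrak{sl}_2$. The factor is $0$ or $1$, so each coroot lies in $\mathfrak k$ or in $\mathfrak m$. Since the root system is irreducible, all the factors agree, and $A$ is scalar.

*The case $\mathfrak{so}_7$.* Assume $\mathfrak k\ne0,\mathfrak g$, and work with the compact forms. Four-forms vanish on squares of decomposable bivectors, so $Q$ is constant on unit decomposable bivectors $\eta$. Taking the trace gives $|\operatorname{pr}_{\mathfrak k}\eta|^2=\dim\mathfrak k/21$. Hence a unit element of $\mathfrak k$ with canonical form $x_1\eta_1+x_2\eta_2+x_3\eta_3$ satisfies $x_i^2\le\dim\mathfrak k/21$. This gives $\dim\mathfrak k\ge7$, and the same argument for $\mathfrak m$ gives $\dim\mathfrak k\le14$.

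So $\mathfrak k$ contains no decomposable bivector, and it has rank two. It then contains a unit element with $x_3=0$, which gives $\dim\mathfrak k\ge11$. The only such algebra is $G_2$.

*The case $G_2$.* Since $Q$ vanishes on long root vectors, it is proportional to the scalar product on each long root $\mathfrak{sl}_2$. Choose a maximal torus of $G$ containing one of $K$. If $\operatorname{rank}\mathfrak k=2$, then $\mathfrak k$ contains all coroots, and hence all long root spaces. These generate the maximal subalgebra $\mathfrak{sl}_3$.

Suppose that $\operatorname{rank}\mathfrak k=1$. If a long root $\alpha$ is nonzero on the torus of $K$, then $\operatorname{pr}_{\mathfrak k}\alpha^\vee\ne0$, so $\operatorname{pr}_{\mathfrak k}\mathfrak g_\alpha\ne0$. Thus $\alpha$ restricts to a root of $\mathfrak k=\mathfrak{sl}_2$. Three long roots with zero sum then take the values $2,-2,0$ on the coroot of $\mathfrak k$. Some short root takes the value $2/3$, which is impossible. $\square$

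We return to real Lie algebras and state the main result.

**Theorem 2.** *Let $M=G/K$ be a simply connected normal homogeneous space of a compact connected semisimple group $G$, with the metric induced by any bi-invariant metric. The following are equivalent:*

(i) *$M$ is a Riemannian symmetric space.*

(ii) *Every Killing magnetic flow on $M$ is Liouville integrable by integrals polynomial in momenta.*

(iii) *The flow $H_a$ is polynomially integrable, possibly in the noncommutative sense, for all $a$ in a subset of $\mathfrak g$ of positive measure.*

*If $M$ is not symmetric, the elements $a$ for which $H_a$ is polynomially integrable lie in a countable union of proper algebraic subsets of $\mathfrak g$.*

*Proof.* Theorem 1, applied to the identity component of the full isometry group, shows that (i) implies (ii). Clearly (ii) implies (iii). It remains to show that the hypothesis of Proposition 1, which follows from (iii), implies (i).

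Split $M$ into the Riemannian product corresponding to the minimal $A$-invariant ideals. Each factor satisfies $(*)$. By Lemmas 9, 12 and 13, each factor is a point, the space of a symmetric pair, a simple group with a bi-invariant metric, or one of
$$\operatorname{Spin}(7)/G_2=S^7,\qquad G_2/SU(3)=S^6 .$$
The last two spaces are isotropy irreducible, so their metrics are round. Hence $M$ is symmetric. $\square$

**Remark 1.** The last remark of [DGJ1] proposes studying magnetic flows for other metrics on spheres. By the list above, almost all Killing magnetic flows $H_a$ fail to be polynomially integrable for the normal metrics on the spheres
$$SU(n)/SU(n-1)\ \ (n\ge3),\qquad Sp(n)/Sp(n-1)\ \ (n\ge2),\qquad \operatorname{Spin}(9)/\operatorname{Spin}(7).$$
The same holds on all non-symmetric adjoint orbits with normal metrics, in contrast with the invariant magnetic fields of [BJ2].

**Remark 2.** Both theorems hold for the natural system $H_a^0$, with the same proofs. Its trajectories $\gamma(t)$ correspond to the equivariant wave maps $(t,s)\mapsto e^{sa}\gamma(t)$. Eichenherr and Forger [EF] showed that one particular mechanism of integrability of the sigma model, the dual symmetry, exists only for symmetric targets. Non-integrable reductions have been found for individual targets, see e.g. [BP]. Theorem 2 provides such reductions for every non-symmetric space in our class.

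**Remark 3.** Semisimplicity cannot be dropped. The non-symmetric Berger spheres $S^3=U(2)/U(1)$ are normal homogeneous. Each of their Killing fields lies in a two-dimensional torus of isometries, so the energy and two Noether integrals give integrability. We do not know whether there are irreducible exceptions of dimension greater than three among all compact simply connected homogeneous Riemannian manifolds.
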